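\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RH}{\mathrm H}
\newcommand{\RU}{\mathrm U}
\newcommand{\dif}{\mathrm d}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
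\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title[Hausdorffness of nilpotent cohomology]{A short proof of the Hausdorffness of nilpotent cohomology for compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a smooth representation of a compact Lie group, and let $\fu$ be the nilpotent radical of a parabolic subalgebra of its complexified Lie algebra. Januszewski, Sun and Ying proved that the $\fu$-cohomology and the $\fu$-homology of $V$ are Hausdorff, and that the (co)boundaries split off equivariantly from the (co)cycles. We give a short, self-contained proof. The Green operator of Kostant's Laplacian is written as a power of the shifted Casimir operator followed by integration against one continuous function on the group. No series in $V$ has to be summed.
\end{abstract}

\maketitle

\section{Introduction}

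Let $G$ be a compact Lie group, not necessarily connected, with complexified Lie algebra $\g$. A smooth representation $(\pi,V)$ of $G$ consists of a Hausdorff, quasi-complete, locally convex complex vector space $V$ and a linear action $G\times V\to V$ which is a smooth map. The elements of the enveloping algebra $\RU(\g)$ then act on $V$ by continuous operators.

A bar will denote the conjugation of $\g$ relative to $\Lie(G)$. Take a parabolic subalgebra $\q=\fl\oplus\fu$ of $\g$, where $\fu$ is the nilpotent radical and $\fl=\q\cap\ov\q$, and put $L:=N_G(\q)=N_G(\ov\q)$. The spaces $\RH^\bullet(\fu,V)$ and $\RH_\bullet(\fu,V)$ are computed by the standard complexes
\[
(\wedge^\bullet\fu^*\otimes V,\ \dif)\qquad\text{and}\qquad(\wedge^\bullet\fu\otimes V,\ \partial),
\]
on which $L$ acts. We give kernels and images the subspace topology, and (co)homology the quotient topology.

For a real reductive group and a $\theta$-stable parabolic subalgebra, Vogan conjectured that the canonical globalizations of a Harish-Chandra module have Hausdorff $\fu$-cohomology \cite[Conjecture 10.3]{Vo}. The introduction of \cite{JSY} discusses known cases, and explains how the Hochschild--Serre spectral sequence leads from this conjecture to arbitrary smooth representations of compact groups. For these, Januszewski, Sun and Ying obtained the following result \cite[Theorem 1.1]{JSY}.

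\begin{thm}\label{main}
Let $V$ be a smooth representation of the compact Lie group $G$.

\noindent
(a) There are continuous linear retractions
\[
\Ker\dif\longrightarrow\Img\dif\qquad\text{and}\qquad\Ker\partial\longrightarrow\Img\partial
\]
which preserve degrees and commute with $L$.

\noindent
(b) Both $\RH^\bullet(\fu,V)$ and $\RH_\bullet(\fu,V)$ are Hausdorff and quasi-complete. Under the natural actions, $\RH_\bullet(\fu,V)$ and $\RH^\bullet(\ov\fu,V)$ are isomorphic smooth representations of $L$.
\end{thm}

The purpose of this note is to give a simpler proof. We keep two ideas of \cite{JSY}: a Laplacian is inverted away from its kernel, and its nonzero eigenvalues stay away from $0$ because the Killing form is rational on the weight lattice. In \cite{JSY} the Laplacian is the square of the cubic Dirac operator of \cite{Ko99}. Its inverse is assembled from the isotypic projections for both $G$ and $L$, by means of Harish-Chandra's convergence theorem and seminorm estimates. Kernels and images are then identified as closures of sums of isotypic components.

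Here the only series is a uniformly convergent series of functions on the group, and it does not involve $V$ or $L$. It shows that \emph{any} bounded family of operators on the irreducible representations acts continuously on every smooth representation (Lemma \ref{multiplier}). The spectral gap of Section \ref{sec:laplacian} is exactly the statement that the finite-dimensional Green operators form such a family. In Section \ref{sec:proof} the theorem is read off from operator identities which hold on a dense subspace. Equivariance under $L$ is one of these identities, so that the representation theory of disconnected groups is not needed. Clifford algebras and spin modules are not needed either. We use only the Peter--Weyl theorem, Schur orthogonality and elementary highest weight theory, including Weyl's dimension formula.

\begin{rmk}
The tools are classical. The Laplacian and the formula for it are due to Kostant \cite{Ko61}; see \cite{HPR} for their relation with the Dirac operator. We include a proof of the formula, in which a commutation argument disposes of the constant term; Prudhon \cite{Pr} treats the cubic Dirac operator in a similar spirit. Lemma \ref{multiplier} is a form of the familiar fact that Fourier coefficients of moderate growth define a distribution. The use of the Casimir operator to gain convergence goes back to Harish-Chandra (see \cite[Section 4.4.2]{Wa}, and also \cite{Su}). For closed range criteria for invariant complexes on function spaces of a compact group, see \cite{Ar}.
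\end{rmk}

\section{Bounded multipliers on smooth representations}\label{sec:multiplier}

In this section and the next, $G$ is assumed to be \emph{connected and semisimple}. Let $B$ be the Killing form of $\g$ and $\Omega_\g$ its Casimir element. Choose a Cartan subalgebra $\h=\ov\h$ contained in $\fl$, and a positive system containing the roots of $\ov\fu$. Let $\rho$ be the half sum of the positive roots, $\Lambda\subset\h^*$ the weight lattice, and $(\cdot,\cdot)$ the form on $\h^*$ dual to $B$. Put
\[
c(\mu):=(\mu,\mu+2\rho)\qquad(\mu\in\Lambda).
\]
We label the irreducible unitary representations $(\pi_\lambda,V_\lambda)$ of $G$ by their highest weights, so that $\wh G\subset\Lambda$. On $V_\lambda$ the element $\Omega_\g$ is the scalar $c(\lambda)\geq|\lambda|^2$.

Let $(\pi,V)$ be a smooth representation and $f$ a continuous function on $G$. The integral
\[
\pi(f)v:=\int_G f(g)\pi(g)v\,dg\qquad(v\in V)
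\]
against the normalized Haar measure exists because $V$ is quasi-complete. It is continuous in $v$ because $\pi(G)$ is equicontinuous. Denote by $V_\fin$ the space of $G$-finite vectors, that is, the sum of the images of all $G$-maps $V_\lambda\to V$. It is dense in $V$. Indeed, $v$ is a limit of vectors $\pi(f)v$, and by the Peter--Weyl theorem we may take $f$ to be a matrix coefficient of a finite-dimensional representation.

\begin{lem}\label{multiplier}
Let $S$ be a finite-dimensional Hilbert space, and let $A_\lambda\in\End(V_\lambda\otimes S)$, $\lambda\in\wh G$, have uniformly bounded operator norms. Then there is a continuous operator $A$ on $V\otimes S$ such that
\[
A\circ(\phi\otimes1)=(\phi\otimes1)\circ A_\lambda\qquad\text{for all }\lambda\in\wh G\text{ and }\phi\in\Hom_G(V_\lambda,V).
\]
\end{lem}

\begin{proof}
By taking matrix entries in an orthonormal basis of $S$, we may assume that $S=\C$. Fix an integer $m>\frac12\dim G$ and define
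\[
f(g):=\sum_{\lambda\in\wh G}\frac{\dim V_\lambda}{(1+c(\lambda))^{m}}\,\Tr\big(A_\lambda\,\pi_\lambda(g)^{-1}\big).
\]
The trace is at most $\|A_\lambda\|\dim V_\lambda$ in absolute value. By Weyl's formula, $\dim V_\lambda$ is a polynomial in $\lambda$ whose degree $p$ is the number of positive roots. So the general term is $O\big((1+|\lambda|)^{2p-2m}\big)$, uniformly in $g$. Since $2m-2p>\dim\h$, the series converges uniformly and $f$ is continuous. Schur orthogonality gives $\pi_\lambda(f)=(1+c(\lambda))^{-m}A_\lambda$. Hence
\[
A:=\pi(f)\circ(1+\Omega_\g)^m
\]
has the required property.
\end{proof}

\section{Kostant's Laplacian and its spectral gap}\label{sec:laplacian}

Equip $\fu$ with the inner product $-B(X,\ov Y)$, and $S:=\wedge^\bullet\fu$ with the induced one. Let $x_1,\dots,x_n$ be an orthonormal basis of $\fu$ consisting of root vectors. The elements $y_i:=-\ov{x_i}$ form the basis of $\ov\fu$ dual to it under $B$. Write $\eps_i\in\End(S)$ for exterior multiplication by $x_i$, and $\iota_i$ for its adjoint. With $\{a,b\}:=ab+ba$, we have $\{\eps_i,\iota_j\}=\delta_{ij}$.

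Let $V$ be a $\g$-module. As $B$ identifies $\fu$ with $\ov\fu^*$, the space $V\otimes S$ underlies both the cochain complex of $\ov\fu$ and the chain complex of $\fu$. \emph{From now on $\dif$ is the coboundary map of $\ov\fu$}, while $\partial$ remains the boundary map of $\fu$. In our bases the usual definitions read
\begin{align*}
\dif&=\sum_i y_i\otimes\eps_i+1\otimes\dif_0,&
\dif_0&=-\frac12\sum_{i,j,k}B([y_i,y_j],x_k)\,\eps_i\eps_j\iota_k,\\
-\partial&=\sum_i x_i\otimes\iota_i+1\otimes\dif_0^*,&
\dif_0^*&=\frac12\sum_{i,j,k}B([x_i,x_j],y_k)\,\eps_k\iota_j\iota_i.
\end{align*}
Here $\dif_0^*$ is the adjoint of $\dif_0$, as one sees by conjugating the coefficients. Both $\dif$ and $\partial$ commute with the diagonal action $\gamma$ of $\RU(\fl)$, given by $\gamma(Z)=Z\otimes1+1\otimes\ad Z$ for $Z\in\fl$. Kostant's Laplacian is
\[
\Box:=-(\dif\partial+\partial\dif).
\]
It preserves degrees, and it commutes with $\dif$ and $\partial$ because $\dif^2=\partial^2=0$.

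Let $\{z_a\}$ be a $B$-orthonormal basis of $\fl$, and put $\Omega_\fl:=\sum_a z_a^2$ and $H:=\sum_i[x_i,y_i]\in\h$. The next lemma is the operator form of \cite[Theorem 5.7]{Ko61}.

\begin{lem}[Kostant]\label{kostant}
On $V\otimes S$ one has $\ 2\,\Box=\Omega_\g\otimes1-\gamma(\Omega_\fl-H)$.
\end{lem}

\begin{proof}
The relations $\{\eps_i,\iota_j\}=\delta_{ij}$ and the invariance of $B$ give
\[
\{y_j\otimes\eps_j,\ x_k\otimes\iota_k\}=\delta_{jk}\,x_ky_j\otimes1-[x_k,y_j]\otimes\eps_j\iota_k,
\]
\[
\{\iota_i,\dif_0\}=\sum_{j,k}B(y_i,[x_k,y_j])\,\eps_j\iota_k,\qquad
\{\eps_i,\dif_0^*\}=\sum_{j,k}B(x_i,[x_k,y_j])\,\eps_j\iota_k.
\]
Thus, in the expansion of $\Box=\{\dif,-\partial\}$, the terms $x_i\otimes\{\iota_i,\dif_0\}$ and $y_i\otimes\{\eps_i,\dif_0^*\}$ cancel the $\fu$- and $\ov\fu$-components of the brackets $[x_k,y_j]$. The $\fl$-components remain. Since $\ad z_a=\sum_{j,k}B(z_a,[x_k,y_j])\,\eps_j\iota_k$ on $S$, we get
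\[
\Box=\sum_i x_iy_i\otimes1-\sum_a z_a\otimes\ad z_a+1\otimes\{\dif_0,\dif_0^*\}.
\]
Using $\Omega_\g=\Omega_\fl-H+2\sum_i x_iy_i$, we rewrite this as
\[
2\,\Box-\Omega_\g\otimes1+\gamma(\Omega_\fl-H)=1\otimes R,\qquad R:=2\{\dif_0,\dif_0^*\}+\ad(\Omega_\fl-H).
\]
The operator $R\in\End(S)$ is independent of $V$ and kills $1\in\wedge^0\fu$. Each of the three terms on the left commutes with $\dif$, so
\[
\sum_i y_i\otimes[\eps_i,R]+1\otimes[\dif_0,R]=0
\]
for every $V$. On $V=\g$ the operators $1,y_1,\dots,y_n$ are linearly independent. Therefore $R$ commutes with every $\eps_i$. As these generate $S$ from the vector $1$, we conclude that $R=0$.
\end{proof}

The form $(\cdot,\cdot)$ is rational on the lattice $\Lambda$, so we may fix a positive integer $N$ with $c(\Lambda)\subset\frac2N\Z$.

\begin{lem}\label{gap}
For every $\lambda\in\wh G$, the operator $\Box$ on $V_\lambda\otimes S$ is self-adjoint, its kernel is killed by $\dif$ and $\partial$, and its eigenvalues lie in $\frac1N\Z$.
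\end{lem}

\begin{proof}
On $V_\lambda$ the adjoint of $y_i$ is $x_i$. Hence $-\partial=\dif^*$ and $\Box=\dif\dif^*+\dif^*\dif$, which gives the first two assertions.

Each eigenspace of $\Box$ is an $\fl$-submodule, so it contains a highest weight vector for $\fl$, say of weight $\mu\in\Lambda$. On this vector $\gamma(\Omega_\fl)$ acts by $(\mu,\mu+2\rho_\fl)$ and $\gamma(H)$ acts by $(\mu,2\rho(\fu))$. Here $\rho_\fl$ and $\rho(\fu)$ are the half sums of the positive roots of $\fl$ and of the roots of $\fu$. Since $\rho=\rho_\fl-\rho(\fu)$, Lemma \ref{kostant} shows that the eigenvalue is $\frac12(c(\lambda)-c(\mu))$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Now let $G$ be any compact Lie group, and $V$ a smooth representation of $G$. The commutator subgroup $G'$ of the identity component is a compact, connected, semisimple, normal subgroup of $G$. Its complexified Lie algebra is $\g'=[\g,\g]$, and $\q\cap\g'$ is a parabolic subalgebra of $\g'$ with nilpotent radical $\fu$. We apply Sections \ref{sec:multiplier} and \ref{sec:laplacian} to $G'$. In particular, $V_\fin$ is the space of $G'$-finite vectors; it is $G$-stable because $G'$ is normal.

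The group $L$ acts smoothly on $V\otimes S$ through $\pi\otimes\Ad$. It preserves the Killing form of $\g'$, so the identification $\fu=\ov\fu^*$ is $L$-equivariant. Thus $L$ commutes with the continuous operators $\dif$, $\partial$ and $\Box$.

\begin{lem}\label{green}
There is a continuous degree-preserving operator $T$ on $V\otimes S$ which commutes with $\dif$, $\partial$ and $L$, and for which $P:=1-\Box T$ satisfies
\begin{equation}\label{harmonic}
\dif P=P\dif=0,\qquad\partial P=P\partial=0.
\end{equation}
\end{lem}

\begin{proof}
For $\lambda\in\wh{G'}$, let $T_\lambda\in\End(V_\lambda\otimes S)$ be zero on the kernel of $\Box$ and inverse to $\Box$ on the other eigenspaces. Lemma \ref{gap} gives $\|T_\lambda\|\leq N$. Let $T$ be the continuous operator which Lemma \ref{multiplier} attaches to this family. By continuity, it is enough to check the assertions on the dense subspace $F:=V_\fin\otimes S$.

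The space $F$ is spanned by the vectors $(\phi\otimes1)w$, where $\phi\in\Hom_{G'}(V_\lambda,V)$ and $w\in V_\lambda\otimes S$ is an eigenvector of $\Box$. The maps $\phi\otimes1$ intertwine $\dif$ and $\partial$. So $F$ is the direct sum of the eigenspaces $F_t$ of $\Box|_F$, and $F_0$ is killed by $\dif$ and $\partial$ by Lemma \ref{gap}. Moreover $T$ is $0$ on $F_0$ and is $t^{-1}$ on $F_t$ for $t\neq0$.

Consequently $T|_F$ commutes with every operator on $F$ that commutes with $\Box$. This applies to $\dif$, to $\partial$, to the elements of $L$, and to the projections onto the individual degrees. Finally, $P$ commutes with $\dif$ and $\partial$ and maps $F$ into $F_0$, which gives \eqref{harmonic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operator $P$ is continuous, degree-preserving and $L$-equivariant. By \eqref{harmonic} we have $\Box P=0$, and $P=1-T\Box$ is the identity on $\Ker\Box$. So $P$ is a projection onto $\Ker\Box$, and \eqref{harmonic} shows that $\Ker\Box\subset\Ker\dif\cap\Ker\partial$.

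If $\dif w=0$, then $\dif Tw=0$ and hence
\[
(1-P)w=\Box Tw=-\dif\partial Tw\in\Img\dif.
\]
On the other hand, $1-P$ is the identity on $\Img\dif$ by \eqref{harmonic}. Thus $1-P$ restricts to a retraction of $\Ker\dif$ onto $\Img\dif$. The same argument applies with $\dif$ and $\partial$ exchanged. This proves (a) for the cochains of $\ov\fu$ and the chains of $\fu$, and it gives topological direct sum decompositions
\[
\Ker\dif=\Ker\Box\oplus\Img\dif,\qquad\Ker\partial=\Ker\Box\oplus\Img\partial.
\]
Therefore $P$ induces degree-preserving, $L$-equivariant topological isomorphisms
\[
\RH^\bullet(\ov\fu,V)\ \xrightarrow{\ \sim\ }\ \Ker\Box\ \xleftarrow{\ \sim\ }\ \RH_\bullet(\fu,V).
\]
Being a closed $L$-stable subspace of $V\otimes S$, the space $\Ker\Box$ is Hausdorff, quasi-complete and a smooth representation of $L$. The remaining assertions, which concern the cochains of $\fu$, follow on replacing $\q$ by $\ov\q$, since this does not change $L$.
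\end{proof}

\end{document}
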